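# Simplicity of twisted C\*-algebras of arbitrary higher-rank graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition, in terms of finite paths, for simplicity of the twisted C\*-algebra of a higher-rank graph. The graph need not be row-finite, locally convex or finitely aligned, the 2-cocycle is arbitrary, and $\mathbb Z^k$ may be replaced by any FC-hypercentral group. For cofinal $k$-graphs we also compute the primitive ideal space. Finally, we show that simplicity is undecidable for finite single-vertex 2-graphs.

## 1. Introduction

### Previous results

Robertson and Sims [RS] proved that the C\*-algebra of a row-finite locally convex $k$-graph is simple if and only if the graph is cofinal and has no local periodicity. The strongest extensions known to me are as follows.

* **Untwisted algebras.** Lewin–Sims [LS] and Shotwell [Sh] treated finitely aligned $k$-graphs. Ortega–Pardo [OP] and Li [Li] give related criteria for left cancellative categories and their groupoids.
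* **Twisted algebras.** Kumjian, Pask and Sims [KPS] characterised simplicity for row-finite $k$-graphs with no sources. Their condition is minimality of a groupoid action on the product of the infinite-path space and a torus. Armstrong, Brownlowe and Sims [ABS] extended this to actions of $\mathbb N^k$ by everywhere-defined local homeomorphisms. For finitely aligned graphs, [SWW] gives sufficient conditions that are not necessary.
* **FC-hypercentral groups.** Bédos and Omland [BO] proved that Kleppner's condition characterises simplicity of twisted group algebras. Operator-algebraic criteria for crossed products appear in [GU, KKS].

### Setting

A *$\Gamma$-graded category* is a nonempty countable left cancellative category $\Lambda$, with a functor $d$ to a countable group $\Gamma$, such that
$$d(\mu)=d(\nu)\ \text{ and }\ \mu\Lambda\cap\nu\Lambda\neq\emptyset\quad\Longrightarrow\quad\mu=\nu. \tag{U}$$
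This implies right cancellation. Examples include all $k$-graphs, all $P$-graphs for submonoids $P\subseteq\Gamma$, and $\Gamma$ itself. We call morphisms *paths*, and elements of $\lambda\Lambda$ *extensions* of $\lambda$.

A *right ideal* is a set of paths closed under extension. A set $D$ is *dense in $X$* if each path in $X$ has an extension in $D$. "Dense" alone means dense in $\Lambda$.

Let $c$ be a normalised $\mathbb T$-valued 2-cocycle, so $c(\lambda,\mu)c(\lambda\mu,\nu)=c(\mu,\nu)c(\lambda,\mu\nu)$. On $\ell^2(\Lambda)$, with basis $(\xi_\lambda)$, put $L_\lambda\xi_\mu=c(\lambda,\mu)\xi_{\lambda\mu}$ if $s(\lambda)=r(\mu)$, and $L_\lambda\xi_\mu=0$ otherwise. Let $\mathcal T=C^*(L_\lambda:\lambda\in\Lambda)$ and
$$N(a)=\inf_D\,\sup_{\lambda\in D}\|a\xi_\lambda\|\qquad(a\in\mathcal T),$$
where $D$ runs over the dense right ideals. Then $J=\{a:N(a)=0\}$ is an ideal (§2). Define
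$$\mathcal O(\Lambda,c)=\mathcal T/J,$$
with quotient map $q$ and generators $s_\lambda=q(L_\lambda)$. This definition is modelled on essential groupoid algebras [KM]. **For a finitely aligned $k$-graph it gives the usual universal algebra $C^*(\Lambda,c)$** (§5).

A *zigzag map* is a composite of partial bijections $\tau\mapsto\lambda\tau$ and their inverses. Call $\Lambda$ *cofinal* if, for all vertices $v,w$, there are finitely many zigzag maps with values in $v\Lambda$ whose domains have union dense in $w\Lambda$ (compare [Li]).

A pair $(\mu,\nu)$ of distinct paths with the same source is *periodic* if $\mu\tau\Lambda\cap\nu\tau\Lambda\ne\emptyset$ for all $\tau\in s(\mu)\Lambda$. A *ladder* for $(\mu,\nu)$ is a triple $(\alpha,\gamma,\delta)$ with $\mu\alpha\gamma=\nu\alpha\delta$. Its *phase* is
$$h(\alpha,\gamma,\delta)=\frac{c(\nu,\alpha)\,c(\nu\alpha,\delta)}{c(\mu,\alpha)\,c(\mu\alpha,\gamma)}.$$

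**Definition.** A periodic pair is *$c$-periodic* if both of the following hold.

* **(P1)** There is $n<\infty$ such that, for each $\delta$, at most $n$ paths $\gamma$ occur in ladders $(\alpha,\gamma,\delta)$.
* **(P2)** $|h(\alpha,\gamma,\delta)-h(\beta,\gamma,\delta)|<1$ whenever both triples are ladders.

Recall the upper FC-central series of $\Gamma$. Here $F_0=\{1\}$, the group $F_{i+1}/F_i$ consists of the elements of $\Gamma/F_i$ with finite conjugacy class, and one takes unions at limit ordinals. The group is *FC-hypercentral* if the series reaches $\Gamma$. All virtually nilpotent groups have this property.

### Results

**Theorem A.** *Let $\Gamma$ be FC-hypercentral, $\Lambda$ a $\Gamma$-graded category, and $c$ any 2-cocycle.*

1. *Every nonzero ideal of $\mathcal O(\Lambda,c)$ contains a vertex projection if and only if there is no $c$-periodic pair.*
2. *$\mathcal O(\Lambda,c)$ is simple if and only if $\Lambda$ is cofinal and there is no $c$-periodic pair.*
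3. *If $\Gamma$ is abelian and $\Lambda$ is cofinal, then*
$$\operatorname{Per}(\Lambda,c)=\{0\}\cup\{d(\nu)-d(\mu):(\mu,\nu)\text{ is }c\text{-periodic}\}$$
*is a subgroup of $\Gamma$, and $\operatorname{Prim}\mathcal O(\Lambda,c)$ is homeomorphic to its Pontryagin dual.*

For abelian $\Gamma$, condition (P1) is automatic. In particular:

**Corollary.** *For a finitely aligned $k$-graph, $C^*(\Lambda,c)$ is simple if and only if:*

* *for all vertices $v,w$ there is a finite exhaustive $F\subseteq w\Lambda$ with $v\Lambda s(\lambda)\neq\emptyset$ for every $\lambda\in F$; and*
* *every periodic pair has ladders $(\alpha,\gamma,\delta)$ and $(\beta,\gamma,\delta)$ whose phases are at distance at least $1$.*

For $c=1$ this is the theorem of [LS], which contains that of [RS]. For $\Lambda=\Gamma$ we have $J=0$, and a pair is $c$-periodic exactly when $\mu^{-1}\nu\ne1$ is $c$-regular with finite conjugacy class. So Theorem A also contains the simplicity theorem of [BO].

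What is new is the twisted characterisation with sources, infinite receivers, failure of finite alignment and nonabelian degrees all allowed. Even in the setting of [KPS], Theorem A replaces the dynamical condition by a finite-path condition, and part (1) does not require cofinality.

The next two results, also new, mark the limits of such a criterion.

**Theorem B.** *For each $k\geq2$, no algorithm decides whether $C^*(\Lambda)$ is simple, given a single-vertex $k$-graph $\Lambda$ with finitely many edges.*

Davidson and Yang [DY, §3] asked for a combinatorial condition on the defining permutation of a single-vertex 2-graph that is equivalent to periodicity. By Theorem B, no such condition is algorithmically checkable.

**Theorem C.** *There is a cofinal 2-graph with no periodic pair for which neither the full nor the reduced C\*-algebra of Spielberg's boundary groupoid [Sp] is simple.*

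Thus, without finite alignment, these algebras cannot replace $\mathcal O(\Lambda,c)$ in Theorem A.

## 2. Words and periodic operators

Write $\mathcal O=\mathcal O(\Lambda,c)$. Ideals of C\*-algebras are closed and two-sided.

Define $R_\tau\xi_\lambda=L_\lambda\xi_\tau$. This operator is isometric on $\ell^2(\Lambda r(\tau))$. By the cocycle identity it commutes with every $L_\mu$.

A *word* $W$ is a finite product of operators $L_\mu$ and $L_\mu^*$. Its degree $d(W)$ is the corresponding product of the elements $d(\mu)^{\pm1}$. It has an associated zigzag map $\lambda\mapsto W\cdot\lambda$, whose domain $\operatorname{dom}W$ is a right ideal. For $\lambda\in\operatorname{dom}W$,
$$W\xi_\lambda\in\mathbb T\xi_{W\cdot\lambda},\qquad s(W\cdot\lambda)=s(\lambda),\qquad d(W\cdot\lambda)=d(W)d(\lambda).$$
For all other $\lambda$ we have $W\xi_\lambda=0$.

Say that $\lambda$ *decides* $W$ if $\lambda\Lambda$ is contained in, or disjoint from, $\operatorname{dom}W$. A path decides a given linear combination of words if it decides each of those words. The paths deciding a word form a dense right ideal. Finite intersections of dense right ideals are dense, so the same holds for finitely many words.

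The function $N$ is a seminorm with $N(a)\le\|a\|$ and $N(ba)\le\|b\|N(a)$. If $D$ is a dense right ideal, then so is
$$\{\lambda:\lambda\Lambda\cap\operatorname{dom}W=\emptyset\}\cup\{\lambda\in\operatorname{dom}W:W\cdot\lambda\in D\}.$$
Hence $N(aW)\le N(a)$. It follows that $J$ is an ideal and $N(a)\le\|q(a)\|$. Since $N(L_v)=1$, each $s_v$ is nonzero.

Write $a^\lambda=L_\lambda^*aL_\lambda$. Then $(a^\lambda)^\tau=a^{\lambda\tau}$ and $N(a^\lambda)\le N(a)$.

**Lemma 1.** *Suppose $\lambda$ decides a linear combination of words $a$.*

(a) *For $\tau\in s(\lambda)\Lambda$ we have $aR_\tau\xi_\lambda=R_\tau a\xi_\lambda$. Hence $\|a\xi_{\lambda\tau}\|$ and $\langle a\xi_{\lambda\tau},\xi_{\lambda\tau}\rangle$ do not depend on $\tau$.*

(b) *If $a\xi_\lambda=\sum z_\nu\xi_\nu$, then $a^\lambda=\sum z_\nu L_\lambda^*L_\nu$.*

(c) *$N(a^\lambda)\le\|a\xi_\lambda\|\le N(a)$.*

*Proof.* The operator $R_\tau$ commutes with $L_\mu$, and it commutes with $L_\mu^*$ on the range of $L_\mu$. This proves (a) for a word whose domain contains $\lambda$. For any other word decided by $\lambda$, both sides vanish.

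By (a), $aL_\lambda\xi_\tau=\sum z_\nu R_\tau\xi_\nu=\sum z_\nu L_\nu\xi_\tau$. This gives (b), and also $\|a^\lambda\xi_\tau\|\le\|a\xi_\lambda\|$. Finally, every dense right ideal contains an extension of $\lambda$, so (a) gives $\|a\xi_\lambda\|\le N(a)$. ∎

A *periodic operator at $v$* is an operator $zL_\mu^*L_\nu$, where $z\in\mathbb T$ and $(\mu,\nu)$ is a periodic pair with source $v$. For $u=L_\mu^*L_\nu$, the triple $(\alpha,\gamma,\delta)$ is a ladder exactly when $u^\alpha\xi_\delta\in\mathbb T\xi_\gamma$, and then
$$u^\alpha\xi_\delta=h(\alpha,\gamma,\delta)\,\xi_\gamma. \tag{2.1}$$

For a normal subgroup $H\subseteq\Gamma$, put
$$\mathcal B_v(H)=\operatorname{span}\{L_\mu^*L_\nu:\ \mu\ne\nu,\ s(\mu)=s(\nu)=v,\ d(\mu)^{-1}d(\nu)\in H\}.$$
By (U), $\mathcal B_v(\{1\})=0$.

**Lemma 2.**

(a) *If $u$ is a periodic operator at $v$, then $\operatorname{dom}u$ is dense in $v\Lambda$, and $u^\alpha$ is periodic for each $\alpha\in v\Lambda$.*

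(b) *If $u$ is periodic and $u\xi_\delta=h\xi_\gamma\neq0$, then $(\delta,\gamma)$ is periodic and $u^\delta=hL_\delta^*L_\gamma$.*

(c) *If $(\delta,\gamma)$ and $(\delta,\gamma')$ are periodic and $d(\gamma)=d(\gamma')$, then $\gamma=\gamma'$. Hence for abelian $\Gamma$, every periodic pair satisfies (P1) with $n=1$.*

(d) *For $a\in\mathcal B_v(\Gamma)$ there is $\tau\in v\Lambda$ such that $a^\tau$ is a linear combination of periodic operators.*

*Proof.* Part (a) is immediate from the definition.

(b) Write $u=zL_\mu^*L_\nu$, so that $\nu\delta=\mu\gamma$. For each $\tau$, the paths $\mu\delta\tau$ and $\nu\delta\tau=\mu\gamma\tau$ have a common extension. Cancelling $\mu$, so do $\delta\tau$ and $\gamma\tau$. Right cancellation gives $\gamma\neq\delta$. The formula is Lemma 1(b).

(c) Choose a common extension $\delta\tau$ of $\delta$ and $\gamma$. A common extension of $\delta\tau$ and $\gamma'\tau$ extends both $\gamma$ and $\gamma'$, so (U) applies. In the abelian case, every ladder has $d(\gamma)=d(\delta)+d(\nu)-d(\mu)$, and $(\delta,\gamma)$ is periodic by (b).

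(d) If $(\mu,\nu)$ is not periodic, then $(L_\mu^*L_\nu)^\tau=0$ for some $\tau$. Each other term remains a single term of the same form, and periodic terms remain periodic. Repeat finitely many times. ∎

## 3. Sufficiency in Theorem A(1)

Throughout this section, assume there is no $c$-periodic pair.

An *average* at $v$ is a map $\Phi(a)=\sum_jt_ja^{\alpha_j}$, where the sum is a finite convex combination and all $\alpha_j$ lie in $v\Lambda w$ for a single vertex $w$. It is a completely positive contraction that preserves ideals. It sends $L_v$ to $L_w$ and $\mathcal B_v(H)$ into $\mathcal B_w(H)$. Composites of averages are averages.

**Lemma 3.** *For $a\in\mathcal B_v(\Gamma)$, we have $\inf_\Phi N(\Phi(a))=0$, the infimum being over averages at $v$.*

*Proof.* By Lemma 2(d) and scaling, assume that $a$ is a combination of periodic operators whose coefficients have total modulus at most $1$. Suppose that $m=\inf_\Phi N(\Phi(a))>0$. Choose $b=\Phi(a)$ with
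$$N(b)^2<m^2+m^4/16.$$

Take a path $\lambda$ deciding $b$, with range the vertex at which $b$ is based. Write $b\xi_\lambda=\sum z_\nu\xi_\nu$. Each pair $(\lambda,\nu)$ that occurs is periodic. Moreover $\sum|z_\nu|\le1$ and $\sum|z_\nu|^2\ge N(b^\lambda)^2\ge m^2$. So some $\nu_0$ has $|z_{\nu_0}|\ge m^2$.

Replace $b$ by $b^\lambda=\sum z_\nu L_\lambda^*L_\nu$, which does not increase $N(b)$. We show that $(\lambda,\nu_0)$ is $c$-periodic.

Let $\alpha,\beta\in s(\lambda)\Lambda r(\delta)$, where $\delta$ decides $b^\alpha$ and $b^\beta$. By Lemma 1(c), the vectors $b^\alpha\xi_\delta$ and $b^\beta\xi_\delta$ have norm at most $N(b)$. Their midpoint has norm at least $N\big(\tfrac12(b^{\alpha\delta}+b^{\beta\delta})\big)\ge m$. The parallelogram law gives
$$\|b^\alpha\xi_\delta-b^\beta\xi_\delta\|<m^2/2. \tag{3.1}$$

Consider finitely many ladders $(\alpha_i,\gamma_i,\delta)$ for $(\lambda,\nu_0)$. Replacing them by $(\alpha_i,\gamma_i\tau,\delta\tau)$ keeps distinct $\gamma_i$ distinct, and multiplies the phases by $c(\gamma_i,\tau)\overline{c(\delta,\tau)}$. So, in checking (P1) and (P2), we may assume that $\delta$ decides every $b^{\alpha_i}$. By right cancellation, only the term indexed by $\nu_0$ contributes to
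$$\langle b^{\alpha_i}\xi_\delta,\xi_{\gamma_i}\rangle=z_{\nu_0}\,h(\alpha_i,\gamma_i,\delta).$$

If $\gamma_1=\gamma_2$, then (3.1) shows that the two phases differ by less than $1/2$. This gives (P2).

By (3.1) again, $b^{\alpha_1}\xi_\delta$ has a coefficient of modulus greater than $m^2/2$ at every $\gamma_i$. Its norm is at most $1$, so there are at most $4/m^4$ distinct $\gamma_i$. This gives (P1), contradicting our assumption. ∎

We now pass from $N$ to the operator norm. Induction along the FC-central series also underlies the treatment of traces in [BO].

**Lemma 4.** *For $a\in\mathcal B_v(\Gamma)$, we have $\inf_\Phi\|\Phi(a)\|=0$.*

*Proof.* We prove this for $\mathcal B_v(F_i)$, for all $v$, by transfinite induction on $i$. The case $i=0$ holds because $\mathcal B_v(\{1\})=0$. Limit ordinals are immediate, since $a$ is a finite sum.

Let $a\in\mathcal B_v(F_{i+1})$ and $\varepsilon>0$. All conjugates of the degrees occurring in $a$ lie in finitely many distinct cosets $g_1F_i,\dots,g_MF_i$. The number $M$ does not depend on $\varepsilon$.

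By Lemma 3, choose $b=\Phi(a)\in\mathcal B_w(\Gamma)$ with $N(b)<\varepsilon$. Averaging conjugates degrees, so $b=\sum_{j=1}^Mb_j$, where the words in $b_j$ have degrees in $g_jF_i$. The words in $y=\sum_jb_j^*b_j$ then have degrees in $F_i$.

Choose $\lambda\in w\Lambda$ deciding $b$ and $y$. The vectors $b_j\xi_\lambda$ are supported on paths with degrees in the disjoint sets $g_jF_id(\lambda)$. Therefore
$$t:=\langle y\xi_\lambda,\xi_\lambda\rangle=\|b\xi_\lambda\|^2\le N(b)^2<\varepsilon^2.$$
By Lemma 1(b), $y^\lambda\in tL_{s(\lambda)}+\mathcal B_{s(\lambda)}(F_i)$. The inductive hypothesis therefore gives an average $\Psi$ at $w$ with $\|\Psi(y)\|<\varepsilon^2$.

By the Kadison–Schwarz inequality,
$$\Psi(b_j)^*\Psi(b_j)\le\Psi(b_j^*b_j)\le\Psi(y).$$
Hence $\|\Psi\Phi(a)\|\le M\varepsilon$. ∎

*Proof of sufficiency.* Let $I\subseteq\mathcal T$ be the preimage of a nonzero ideal of $\mathcal O$. Choose $a\in I$ with $N(a)>1$ and put $x=a^*a$. Choose a combination of words $y$ with $\|x-y\|<1/4$.

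Some $\lambda$ deciding $y$ has $\|a\xi_\lambda\|>1$. Thus $t=\langle y\xi_\lambda,\xi_\lambda\rangle$ satisfies $|t|>3/4$. By Lemma 1(b),
$$y^\lambda=tL_{s(\lambda)}+y',\qquad y'\in\mathcal B_{s(\lambda)}(\Gamma).$$
Choose $\Phi$ with $\|\Phi(y')\|<1/4$. Then $\|\Phi(x^\lambda)-tL_w\|<1/2$ for some vertex $w$. As $\Phi(x^\lambda)\in I$, the projection $L_w$ has norm less than $1$ in $\mathcal T/I$. So $L_w\in I$. ∎

## 4. Necessity in Theorem A(1)

**Lemma 5.** *Suppose $(\mu,\nu)$ is $c$-periodic. Then there are $n\geq1$ and periodic operators $u_1,\dots,u_n$ at a vertex $w$ with the following property. Whenever $\alpha,\beta\in w\Lambda$ and $\delta$ lies in the domains of all the $u_i^\alpha$ and $u_i^\beta$:*

(a) *the vectors $u_1^\alpha\xi_\delta,\dots,u_n^\alpha\xi_\delta$ are orthonormal;*

(b) *there are a permutation $\rho$ and scalars $z_i$ with $u_{\rho(i)}^\beta\xi_\delta=z_iu_i^\alpha\xi_\delta$ and $|z_i-1|\le1/(4n)$.*

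*If $\Gamma$ is abelian, then $n=1$ and $d(u_1)=d(\nu)-d(\mu)$.*

*Proof.* For a periodic operator $u$, put
$$\operatorname{Hol}(u)=\{z\in\mathbb T:\ u^\alpha\xi_\delta=zu^\beta\xi_\delta\ne0\text{ for some }\alpha,\beta,\delta\}.$$
This set contains $1$ and is closed under complex conjugation. Let $n(u)$ be the supremum, over $\delta$, of the number of lines spanned by the nonzero vectors $u^\alpha\xi_\delta$. Neither $\operatorname{Hol}(u)$ nor $n(u)$ increases when $u$ is replaced by $u^\tau$.

Take $u=L_\mu^*L_\nu$. By (2.1), (P1) and (P2), we have $n_0:=n(u)<\infty$, and $|\arg z|<\pi/3$ for $z\in\operatorname{Hol}(u)$.

Choose $z\in\operatorname{Hol}(u)$ whose argument is within $1/(4n_0)$ of the supremum, with witnesses $\alpha,\beta,\delta$. Lemma 2(b) gives $u^{\alpha\delta}=zu^{\beta\delta}$, and hence
$$z\operatorname{Hol}(u^{\beta\delta})\subseteq\operatorname{Hol}(u).$$
All arguments involved have modulus less than $\pi/3$, so they add without reduction modulo $2\pi$. Thus every element of $\operatorname{Hol}(u^{\beta\delta})$ has argument at most $1/(4n_0)$, and by symmetry at least $-1/(4n_0)$. Replace $u$ by $u^{\beta\delta}$ and put $n=n(u)\le n_0$.

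Choose $\delta_0$ and $\alpha_1,\dots,\alpha_n$ such that $u^{\alpha_i}\xi_{\delta_0}=h_i\xi_{\gamma_i}\ne0$ with distinct $\gamma_i$. Set $w=s(\delta_0)$ and
$$u_i=u^{\alpha_i\delta_0}=h_iL_{\delta_0}^*L_{\gamma_i}.$$
If $u_i^\alpha\xi_\delta\in\mathbb T\xi_\gamma$, then $\gamma_i\alpha\delta=\delta_0\alpha\gamma$. Right cancellation shows that $\gamma$ determines $i$, which proves (a).

Since $n(u)=n$, the families $(u_i^\alpha\xi_\delta)_i$ and $(u_i^\beta\xi_\delta)_i$ span the same $n$ lines. The ratios of corresponding vectors lie in $\operatorname{Hol}(u)$. This proves (b). The last assertion follows from Lemma 2(c). ∎

Fix these operators and put $b=\sum_iu_i$. The next construction is a twisted form of the inductive-limit representations of Davidson, Power and Yang (see [DY, §2]).

**Lemma 6.** *For each $\lambda_0\in w\Lambda$ there are a representation $\pi$ of $\mathcal T$ vanishing on $J$, and unitaries $V_1,\dots,V_n\in\pi(\mathcal T)'$, such that $Y=\sum_iV_i$ satisfies:*

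(a) *$\|\pi(b)-Y\pi(L_w)\|\le1/4$;*

(b) *if $v\Lambda s(\lambda_0)\ne\emptyset$, then the range of $\pi(L_v)$ contains a unit vector $\zeta$ with $\langle Y\zeta,\zeta\rangle=0$.*

*Proof.* **The representation.** There are countably many words. So we can choose paths $x_0=w$, $x_1=\lambda_0$, $x_2,\dots$, with $x_{j+1}=x_j\tau_j$, such that each word is decided by some $x_j$.

Let $\beta\in\Lambda s(x_j)$ and write $x_l=x_j\delta$. Then $\beta\delta$ decides any given word $W$ for large $l$, because $x_l$ eventually decides $WL_\beta L_{x_j}^*$.

Let $\mathcal H$ be the inductive limit of the $\mathcal T$-invariant spaces $\ell^2(\Lambda s(x_j))$ under the isometries $R_{\tau_j}$. Denote the canonical isometries by $\iota_j$, and call the vectors $\iota_j\xi_\beta$ *basic*. Basic vectors span a dense subspace, and any two are proportional or orthogonal.

By Lemma 1(a), the sequence $\iota_lW\iota_l^*\zeta$ is eventually constant for every word $W$ and basic $\zeta$. So the homomorphisms $a\mapsto\iota_la\iota_l^*$ converge pointwise in the strong-\* topology to a representation $\pi$, and
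$$\pi(W)\iota_l\xi_\lambda=\iota_lW\xi_\lambda\quad\text{whenever $\lambda$ decides $W$.}$$
Lemma 1(c) and continuity give $\|\pi(a)\zeta\|\le N(a)$ for basic $\zeta$. Thus $\pi(J)=0$. Every basic vector is cyclic, since $\pi(L_\beta L_\lambda^*)\iota_l\xi_\lambda=\iota_l\xi_\beta$.

**The unitaries.** Put $\Omega=\iota_0\xi_w$, and fix $i$. As $\operatorname{dom}u_i$ is dense in $w\Lambda$, it contains some $x_j$. Then $u_i\xi_{x_j}\in\mathbb T\xi_\gamma$ for a periodic pair $(x_j,\gamma)$. For $x_l=x_j\delta$ we have
$$\Omega\in\mathbb T\,\iota_l\xi_{x_j\delta},\qquad\pi(u_i)\Omega\in\mathbb T\,\iota_l\xi_{\gamma\delta}.$$
The paths $x_j\delta$ and $\gamma\delta$ have a common extension, and for large $l$ both decide any given word. By Lemma 1(a), the cyclic vectors $\Omega$ and $\pi(u_i)\Omega$ define the same state. So there is a unitary $V_i\in\pi(\mathcal T)'$ with $V_i\Omega=\pi(u_i)\Omega$.

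**The estimates.** Take a basic vector $\iota_j\xi_\beta$. Put $\alpha=x_j$ and write $x_l=\alpha\delta$. Choose $l$ so large that $\delta$ lies in the domain of every $u_i^\alpha$, and also of every $u_i^\beta$ if $r(\beta)=w$.

The vector $\zeta=\iota_lL_\beta\xi_\delta$ is proportional to $\iota_j\xi_\beta$, while $\iota_lL_\alpha\xi_\delta$ is proportional to $\Omega$. Hence
$$V_i\zeta=\pi(L_\beta L_\alpha^*)V_i\,\iota_lL_\alpha\xi_\delta=\iota_lL_\beta u_i^\alpha\xi_\delta .$$
By Lemma 2(b), this is orthogonal to $\zeta$. Taking $j=1$ and $\beta\in v\Lambda s(\lambda_0)$ proves (b).

If $r(\beta)=w$, then $\pi(u_i)\zeta=\iota_lL_\beta u_i^\beta\xi_\delta$. Lemma 5(b) gives $\pi(b)\zeta=\sum_iz_iV_i\zeta$, where the $z_i$ depend on $\zeta$. So on $\pi(L_w)\mathcal H$ we have $\pi(b)=\sum_iV_iD_i$, for diagonal operators $D_i$ with $\|D_i-1\|\le1/(4n)$. This proves (a). ∎

*Proof of necessity.* Suppose there is a $c$-periodic pair. Lemmas 5(a) and 1(c) give $\|q(b)\|\ge N(b)\ge1$. So for some $z\in\{\pm1,\pm i\}$, the element $y=\operatorname{Re}(zb)$ is such that the spectrum of $q(y)$ meets $[1/2,\infty)$. Let $I$ be the ideal generated by the nonzero element
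$$(q(y)-\tfrac14)_+\in s_w\mathcal Os_w.$$

Suppose that $s_v\in I$. Then $s_v\mathcal Os_w\ne0$, so $L_vWL_w\ne0$ for some word $W$. Thus there is $\lambda_0\in w\Lambda$ with $v\Lambda s(\lambda_0)\neq\emptyset$. Apply Lemma 6, and let $Q\in\pi(\mathcal T)'$ be the spectral projection of $\operatorname{Re}(zY)$ for $(-\infty,0]$.

By Lemma 6(a), $\pi(y)Q\le\frac14Q$. So the representation of $\mathcal O$ on $Q\mathcal H$ kills $I$. On the other hand, the vector $\zeta$ of Lemma 6(b) satisfies $\langle\operatorname{Re}(zY)\zeta,\zeta\rangle=0$, which forces $Q\zeta\ne0$. So that representation does not kill $s_v$, a contradiction.

Hence $I$ is a nonzero ideal containing no vertex projection. ∎

## 5. Proof of Theorem A(2) and the Corollary

Part (2) follows from part (1) and the next lemma.

**Lemma 7.** *$\Lambda$ is cofinal if and only if every $s_v$ generates $\mathcal O$ as an ideal.*

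*Proof.* Suppose words $W_1,\dots,W_m$ satisfy $L_vW_i=W_i$, and their domains have union dense in $w\Lambda$. Then $L_w\prod_i(1-W_i^*W_i)\in J$. So $s_w$ lies in the ideal generated by $s_v$.

Conversely, suppose $s_w$ lies in that ideal. Then there are finitely many $a_i\in\mathcal T$ and words $W_i$ with $N(L_w-\sum_ia_iL_vW_i)<1$. This forces $\bigcup_i\operatorname{dom}(L_vW_i)$ to be dense in $w\Lambda$. ∎

If $\Gamma$ is abelian, the unitaries $\xi_\lambda\mapsto\chi(d(\lambda))\xi_\lambda$ induce automorphisms of $\mathcal T$ preserving $N$. They give a continuous *gauge action* $\kappa$ of $\widehat\Gamma$ on $\mathcal O$, with $\kappa_\chi(s_\lambda)=\chi(d(\lambda))s_\lambda$.

Now let $\Lambda$ be a finitely aligned $k$-graph. The $L_\lambda$ satisfy the twisted Toeplitz–Cuntz–Krieger relations of [SWW]. If $F\subseteq v\Lambda$ is finite and exhaustive, then $F\Lambda$ is dense in $v\Lambda$, so
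$$\prod_{\lambda\in F}(s_v-s_\lambda s_\lambda^*)=0.$$
This gives a surjection $C^*(\Lambda,c)\to\mathcal O(\Lambda,c)$. The gauge-invariant uniqueness theorem of [SWW] says that a gauge-equivariant homomorphism from $C^*(\Lambda,c)$ is injective if it kills no vertex projection. So the surjection is an isomorphism.

By finite alignment, every zigzag domain is a finite union of sets $\lambda\Lambda$ [Sp, §3]. Hence cofinality implies the first condition of the Corollary. The converse follows by using the maps $\lambda\tau\mapsto\mu\tau$ with $\mu\in v\Lambda s(\lambda)$. By Lemma 2(c), the second condition says that there is no $c$-periodic pair. This proves the Corollary. ∎

**Example.** The inequality in (P2) cannot be replaced by equality of phases. Let $E$ be the 1-graph with vertices $0,1,2,\dots$ and two edges $a_j,b_j$ from $j$ to $j-1$. Define a functor $\omega:E\to\mathbb T$ by $\omega(a_j)=1$ and $\omega(b_j)=z_j$. On $E\times\mathbb N$, put $c((\alpha,m),(\beta,n))=\omega(\beta)^m$.

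The periodic pairs are $((\alpha,m),(\alpha,m+p))$ with $p\ne0$. The phase ratios in (P2) are the finite products $\prod_{j>s(\alpha)}z_j^{p\epsilon_j}$ with $\epsilon_j\in\{0,\pm1\}$. So the algebra is simple exactly when $\sum_j|z_j^p-1|=\infty$ for every $p\ge1$.

## 6. Proof of Theorem A(3)

Assume that $\Gamma$ is abelian and $\Lambda$ is cofinal. Put $K=\widehat\Gamma$.

**Step 1: there are no nontrivial gauge-invariant ideals.** Repeat the last proof of §3 for a nonzero invariant ideal, replacing $x$ by its Haar average over $K$. This does not change its diagonal entries, and $y$ can now be chosen with all words of degree $0$. Then $y'\in\mathcal B_{s(\lambda)}(\{0\})=0$, so Lemma 4 is not needed. The ideal contains a vertex projection, and Lemma 7 applies.

**Step 2: $\operatorname{Prim}\mathcal O$ is a single orbit.** This is a standard argument. Every proper ideal is at distance $1$ from $s_v$, so Zorn's lemma gives a maximal ideal $M$. For $C\subseteq K$, put $I_C=\bigcap_{\chi\in C}\kappa_\chi(M)$.

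Let $C$ be closed and let $P\supseteq I_C$ be primitive. We claim that $P=\kappa_\chi(M)$ for some $\chi\in C$.

Otherwise, for each $\chi\in C$ there are a positive $a\in\kappa_\chi(M)$ and $\varepsilon>0$ with $(a-\varepsilon)_+\notin P$. By continuity, $(a-\varepsilon)_+\in I_U$ for a neighbourhood $U$ of $\chi$. Finitely many such sets $U$ cover $C$. The intersection of the corresponding ideals $I_U$ lies in $P$, although none of them does. This contradicts primeness of $P$.

By Step 1, $I_K=0$. The claim therefore shows that the continuous map $\chi\mapsto\kappa_\chi(M)$ is closed and onto $\operatorname{Prim}\mathcal O$. Hence $\operatorname{Prim}\mathcal O\cong K/S$, where $S$ is the stabiliser of $M$, and every ideal is $S$-invariant. It remains to prove that $S^\perp=\operatorname{Per}(\Lambda,c)$.

**Step 3: $\operatorname{Per}(\Lambda,c)\subseteq S^\perp$.** Take a $c$-periodic pair of degree $p$, and apply Lemmas 5 and 6. Here $n=1$.

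Choose $\omega$ in the spectrum of $V_1$ on $\pi(L_w)\mathcal H$. Restrict $\pi$ to the spectral subspace of $V_1$ for $\{z:|z-\omega|<1/4\}$. This gives a representation $\pi'$ of $\mathcal O$ with
$$\pi'(s_w)\neq0,\qquad\|\pi'(q(u_1)-\omega s_w)\|\le1/2.$$
Its kernel is $S$-invariant, so $\|\pi'(\chi(p)q(u_1)-\omega s_w)\|\le1/2$ for all $\chi\in S$. If $p\notin S^\perp$, integrating over $S$ gives $\|\pi'(s_w)\|\le1/2$, which is impossible.

**Step 4: $S^\perp\subseteq\operatorname{Per}(\Lambda,c)$.** Let $0\ne p\in S^\perp$. By Step 2 and the Dauns–Hofmann theorem, there is a central unitary multiplier $Z$ with $\kappa_\chi(Z)=\chi(p)Z$.

Fix $v$. Approximating $Zs_v$ and applying the contraction $\int_K\overline{\chi(p)}\kappa_\chi\,d\chi$, we find a combination $a$ of words of degree $p$ with $\|Zs_v-q(a)\|<1/10$. Since $Z$ is central,
$$\|Zs_{s(\tau)}-q(a^\tau)\|<1/10\qquad(\tau\in v\Lambda). \tag{6.1}$$

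By Lemmas 1(b) and 2(d), some $a^\tau$ is a combination of periodic operators of degree $p$. Compress once more by a deciding path. By Lemma 2(b,c), we may then assume that $a^\tau=tu$, where $u=L_\mu^*L_\nu$ for a periodic pair of degree $p$.

By (6.1), $|t|>9/10$. For two ladders $(\alpha,\gamma,\delta)$ and $(\beta,\gamma,\delta)$, Lemma 1(c) and (6.1) give
$$|h(\alpha,\gamma,\delta)-h(\beta,\gamma,\delta)|\le N(u^\alpha-u^\beta)\le\|q(u^\alpha-u^\beta)\|<2/9.$$
So $(\mu,\nu)$ is $c$-periodic. ∎

## 7. Proof of Theorem B

Kari and Ollinger [KO] proved that it is undecidable whether a given reversible one-dimensional cellular automaton $G:A^{\mathbb Z}\to A^{\mathbb Z}$ has finite order. We may assume $|A|\geq2$. From $G$ we compute a 2-graph whose C\*-algebra is simple exactly when $G$ has infinite order.

**Step 1: 2-graphs as automata.** Let $B$ be a finite set and $\theta$ a permutation of $B^2$. The relations
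$$e_af_b=f_{a'}e_{b'}\qquad\text{when }\theta(a,b)=(a',b')$$
define a single-vertex 2-graph $\Lambda_\theta$ [KP]. It is cofinal. By [RS], $C^*(\Lambda_\theta)$ is nonsimple exactly when $\sigma^m=\sigma^n$ on the infinite-path space for some $m\ne n$.

Consider two-sided paths, indexed by $\mathbb Z^2$. By unique factorisation, such a path is freely determined by its labels along a diagonal staircase. At position $2i$ record the $e$-edge between $(i,i)$ and $(i+1,i)$. At position $2i+1$ record the $f$-edge between $(i+1,i)$ and $(i+1,i+1)$.

This identifies the two-sided paths with $B^{\mathbb Z}$, and shows that every infinite path extends to a two-sided one. Hence $C^*(\Lambda_\theta)$ is nonsimple exactly when some nonzero translation of $\mathbb Z^2$ fixes all two-sided paths.

Let $\theta_{\rm ev}$ apply $\theta$ at all pairs of positions $(2i,2i+1)$, and let $\theta_{\rm od}$ apply it at all pairs $(2i-1,2i)$. Translation by $(1,1)$ is $\Sigma^2$, where $\Sigma$ is the shift on $B^{\mathbb Z}$. Applying the relations twice shows that translation by $(-1,1)$ is $T=\theta_{\rm od}\theta_{\rm ev}$. These two vectors generate a subgroup of index two. Therefore
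$$C^*(\Lambda_\theta)\text{ is nonsimple}\iff T^n\Sigma^{2j}=\mathrm{id}\text{ for some }(n,j)\in\mathbb Z^2\setminus\{0\}. \tag{7.1}$$

**Step 2: a block form of $G\times G^{-1}$.** We use the conjugated-swap device from block representations of reversible automata [Ka, ANW].

Compute $r\ge1$ such that $G$ and $G^{-1}$ have radius at most $r$. The inverse rule can be found by exhaustive search. On $A^{\mathbb Z}\times A^{\mathbb Z}$, let $S_i$ swap the two tracks at cell $i$, and let $S$ swap them everywhere. The maps
$$K_i=(G^{-1}\times\mathrm{id})\,S_i\,(G\times\mathrm{id})$$
commute, and $K_i$ reads and changes only cells in $[i-3r,i+3r]$. Their product over all $i$ is $(x,y)\mapsto(G^{-1}y,Gx)$.

Group the cells into blocks $[6rj,6r(j+1))$, with block alphabet $C=(A\times A)^{6r}$. The product of the $K_i$ over $6rj+3r\le i<6rj+9r$ involves only blocks $j$ and $j+1$. It acts on them by a computable permutation $\varphi$ of $C^2$ that does not depend on $j$. Thus $\varphi_{\rm od}\varphi_{\rm ev}=\prod_iK_i$.

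Let $\psi$ be $\varphi$ followed by swapping the tracks in both blocks. Then
$$\psi_{\rm od}\varphi_{\rm ev}=S\prod_iK_i=G\times G^{-1}.$$

**Step 3: a single permutation.** Put $B=C\times C$, viewed as two layers. Let $\theta$ apply $\varphi$ on the first layer and $\psi$ on the second, and then exchange the layers. Then
$$T=(\psi_{\rm od}\varphi_{\rm ev})\times(\varphi_{\rm od}\psi_{\rm ev}).$$
The shift conjugates the second factor to $\varphi_{\rm ev}\psi_{\rm od}$, which is conjugate to the first factor. So if $G$ has finite order, then so does $T$, and $C^*(\Lambda_\theta)$ is nonsimple by (7.1).

Conversely, suppose $T^n\Sigma^{2j}=\mathrm{id}$ with $(n,j)\ne0$. Then $n\neq0$, because $\Sigma$ has infinite order. The first layer shows that $G^n$ and $G^{-n}$ equal the same power of the shift. So $G^{2n}=\mathrm{id}$.

This proves the theorem for $k=2$. For $k>2$, take the product with $k-2$ copies of the free monoid on two generators. This tensors the algebra with copies of the Cuntz algebra $\mathcal O_2$ [KP], which does not affect simplicity. ∎

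## 8. Proof of Theorem C

Choose permutations $g_a$ of $\mathbb N$, for $a\in\mathbb N$, as follows. Let $g_1$ be the transposition $(0\ 1)$. Let $g_2$ and $g_3$ have disjoint infinite supports, and put $g_4=g_2g_3$. Let all other $g_a$, including $g_0$, be the identity. Let $\Lambda$ be the single-vertex 2-graph with relations
$$e_af_b=f_ae_{g_a(b)}\qquad(a,b\in\mathbb N).$$
It is cofinal because it has one vertex.

**There is no periodic pair.** A periodic pair would satisfy $\mu y=\nu y$ for all infinite paths $y$. Then $\sigma^{d(\mu)}=\sigma^{d(\nu)}$, while $d(\mu)\neq d(\nu)$ by (U).

In an infinite path, the two edges with range at $(i,j)$ have the same label $y(i,j)$. The paths with labels in $\{0,1\}$ are the arrays satisfying
$$y(i,j+1)=y(i,j)+y(i+1,j)\pmod 2.$$
The bottom row is arbitrary, and $\sigma^m$ acts on it as $\Sigma^{m_1}(1+\Sigma)^{m_2}$. These polynomials over $\mathbb F_2$ are distinct for distinct $m$, so the shifts are distinct.

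**Zigzag domains.** Write $|\lambda|$ for the number of edges in $\lambda$. The defining relation leaves the first of its two labels unchanged. So the first label of a nontrivial path is well defined, and the first $j$ labels in one factorisation determine the first $j$ labels in any other. Applying this in degree $d(\mu)\vee d(\lambda)$ gives:

> (∗) If $\mu$ and $\lambda$ have a common extension and $|\mu|\ge|\lambda|$, then every extension of $\mu$ of degree at least $d(\lambda)$ extends $\lambda$.

We claim that every nonempty zigzag domain has the form $X(\lambda,n)=\{\eta\in\lambda\Lambda:d(\eta)\ge n\}$. This family contains $\Lambda$ and is closed under left multiplication. So it suffices to consider a nonempty set $\{\eta:\mu\eta\in X(\lambda,n)\}$.

Let $\mu\mu'$ be an initial segment, of length $\max(|\mu|,|\lambda|)$, of a minimal common extension of $\mu$ and $\lambda$. If $d(\mu\eta)\ge d(\lambda)$, then (∗) shows that $\mu\eta\in\lambda\Lambda$ exactly when $\eta\in\mu'\Lambda$. So the set has the form $X(\mu',n')$, proving the claim.

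**A proper nonzero ideal.** We recall the construction in [Sp]. Units are ultrafilters on the Boolean ring generated by the zigzag domains. The boundary is the closure of the units given by maximal filters of zigzag domains. Arrows are germs of zigzag maps, and two maps have the same germ at a unit if they agree on a member of that ultrafilter. Write $[\varphi]$ for the compact open bisection of boundary germs of $\varphi$. The span of the functions $1_{[\varphi]}$ embeds in both the full and the reduced algebra.

By the claim, each infinite path $y$ defines a boundary point, consisting of the sets that contain $y(0,n)$ for all large $n$. These points form an invariant set.

Multiply on the left by $e_a$, remove $f_a$, multiply by $f_0$, and remove $e_0$. This gives the zigzag map $\varphi_a:f_b\lambda\mapsto f_{g_a(b)}\lambda$. Put
$$F=1_{[\varphi_0]}-1_{[\varphi_2]}-1_{[\varphi_3]}+1_{[\varphi_4]}.$$
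Each $b$ is fixed by $g_2$ or by $g_3$. So on $f_b\Lambda$ the four maps agree in pairs with opposite signs. Thus $F$ vanishes at every germ whose source is an infinite path, and the regular representation at an infinite path kills $F$.

Now let $x$ be a cluster point of infinite paths whose first labels tend to infinity. It lies in the boundary, which is compact. By the claim, every member of $x$ contains all paths of sufficiently large degree whose first label avoids some finite set.

Each of $g_2,g_3,g_4$ moves infinitely many labels. So the germ of $\varphi_0$ at $x$ differs from the other three germs, and $F$ takes the value $1$ there. Hence $F$ is a nonzero element in the kernel of a nonzero representation of both algebras. ∎
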